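\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Od}{\Z_{\bar\ell,h}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Almost automorphic and bijective factors: short proofs]{Short proofs of the criteria for almost automorphic and bijective factors of substitution shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bustos-Gajardo, Kellendonk and Yassawi characterised the constant length substitution shifts that have an aperiodic almost automorphic factor. We give a short proof of their theorem, based on the observation that every minimal set of a substitution is the set of letters seen along an arithmetic progression. The proof shows that two-letter words suffice for their test. We also reprove their criterion for bijective factors, and show that for a substitution of length $\ell$ only $\ell-1$ semigroups need to be examined.
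\end{abstract}

\maketitle

\section{Introduction}

The shift $X_\theta$ generated by a primitive aperiodic substitution $\theta$ of length $\ell$ has an odometer as its maximal equicontinuous factor. This article concerns the shifts that lie between the two. Call a factor map \emph{almost injective} if some point has exactly one preimage, and call a minimal system \emph{almost automorphic} if it has an almost injective factor map onto a group rotation. When does $X_\theta$ have an aperiodic almost automorphic shift factor? When is it an almost injective extension of a bijective substitution shift?

Bustos-Gajardo, Kellendonk and Yassawi \cite{BKY} answered both questions in terms of the semigroup $S_\theta$ generated by the column maps of $\theta$. The images of its elements of least rank are the \emph{minimal sets}. Merging letters that share a minimal set produces a new substitution, the \emph{inner encoding associated to $\theta$}. Their main theorem applies this construction to a collared substitution; all definitions are recalled in Section~\ref{sec:prelim}.

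\begin{thm}[{\cite[Theorem 1.1]{BKY}}]\label{thm:aa}
Let $\theta$ be a primitive aperiodic substitution of length $\ell$ and let $\tilde\theta$ be its pure base. The shift $X_\theta$ has an aperiodic almost automorphic shift factor if and only if the inner encoding associated to $\tilde\theta^{(-1,1)}$ is aperiodic.
\end{thm}

Our purpose is to give a direct proof. A factor map, composed with a high power of the substitution, simply replaces each collared letter by a word. Every minimal set is the set of letters seen along some arithmetic progression, and a Toeplitz sequence is constant along such progressions. So if the factor is almost automorphic, letters in a common minimal set are replaced by the same word. The factor is then built from the associated inner encoding, which must therefore be aperiodic. The argument treats all heights at once, and shows that $\tilde\theta^{(-1,1)}$ can be replaced by the smaller substitution $\tilde\theta^{(0,1)}$; see Theorem~\ref{thm:main}.

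We also prove the two results of \cite{BKY} on bijective factors. The first is stated with the hypotheses under which it is proved in \cite[Section 4]{BKY}.

\begin{thm}[{\cite[Theorem 1.2]{BKY}}]\label{thm:inner}
A constant length substitution $\theta$ with na\"{\i}ve column number $c$ has a bijective inner encoding on $c$ letters if and only if $S_\theta$ has a unique minimal left ideal. If $\theta$ is primitive, aperiodic and of trivial height, and $c>1$, then such an encoding is aperiodic and the factor map onto it is almost injective.
\end{thm}

\begin{thm}\label{thm:bij}
Let $\theta$ be a primitive aperiodic substitution of length $\ell$ and trivial height, with na\"{\i}ve column number $c>1$. The following are equivalent.
\begin{enumerate}
\item $X_\theta$ factors almost injectively onto $X_\eta$, for some primitive bijective substitution $\eta$ on $c$ letters.
\item $S_{(\theta^n)^{(+k)}}$ has a unique minimal left ideal for some $n\ge1$ and $0\le k<\ell^n$.
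\item $S_{\theta^{(+k)}}$ has a unique minimal left ideal for some $0\le k\le\ell-2$.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2), with a doubly exponential bound on the range to be searched, is \cite[Theorem 1.3]{BKY}. Condition (3), which reduces that range to $\ell-1$ cases, appears to be new.

We turn to earlier work. Cases of Theorem~\ref{thm:aa} for bijective substitutions were studied by Martin \cite{Martin} and Herning \cite{Herning}. The only general proof we know is that of \cite{BKY}. It first makes the factor substitutional, by a theorem of M\"ullner and Yassawi \cite{MY}. It then bounds the radius of the factor map using recognisability, and finally passes through outer encodings, which are built from Green's $\mathcal R$-relation. We need none of these steps. Beyond elementary facts, our proof of Theorem~\ref{thm:aa} quotes only Dekking's description \cite{Dekking} of the odometer and the pure base, on which the statement itself rests. For Theorem~\ref{thm:bij}, a count of partitions replaces the results of Coven, Quas and Yassawi \cite{CQY} that are used in \cite{BKY}.

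Several ingredients are borrowed. The criteria and the associated inner encoding come from \cite{BKY}, and our proof of Theorem~\ref{thm:inner} is essentially theirs, condensed. Minimal sets also appear in \cite{LM}. Composing a factor map with a high power of the substitution is the device behind the three-block theorem in \cite[Section 5]{CDK}; see also \cite{HP,ST}. There one goes on to desubstitute in the target, which we avoid in proving Theorem~\ref{thm:aa}. The `if' half of Proposition~\ref{prop:key} is the classical coincidence argument of \cite{Dekking}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:aa} contains the proof of Theorem~\ref{thm:aa}, and Section~\ref{sec:bij} those of Theorems~\ref{thm:inner} and~\ref{thm:bij}. Each of these two sections ends by settling an example from \cite{BKY} by hand.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constant length substitutions}
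Alphabets are finite, $\sigma$ is the left shift, and $\ell\ge2$. A map from letters to words of a fixed length acts on two-sided sequences by concatenation, with the image of $x_0$ starting at position $0$. A \emph{substitution of length $\ell$} is such a map $\theta\colon\Aa\to\Aa^\ell$. Its \emph{column maps} $\theta_m\colon\Aa\to\Aa$ are defined by $\theta(a)=\theta_0(a)\cdots\theta_{\ell-1}(a)$, and $\theta$ is \emph{bijective} if they are all bijections. We write $\theta^n_j$ for the column maps of $\theta^n$, so that
\begin{equation}\label{eq:digits}
\theta^n_j=\theta_{j_0}\circ\theta_{j_1}\circ\dots\circ\theta_{j_{n-1}}
\quad\text{if } j=j_0+j_1\ell+\dots+j_{n-1}\ell^{n-1},\ 0\le j_i<\ell.
\end{equation}

A word is \emph{allowed} if it occurs in some $\theta^n(a)$, and $X_\theta$ is the set of two-sided sequences whose subwords are all allowed. We call $\theta$ \emph{primitive} if, for some $n$, each word $\theta^n(a)$ contains every letter. In that case $X_\theta$ is minimal \cite{Queffelec}, and $\theta$ is \emph{aperiodic} if $X_\theta$ is infinite.

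Let $\theta$ be primitive and $N\ge1$. Every $x\in X_\theta$ can be written as $\sigma^s\theta^N(v)$ with $v\in X_\theta$, since the points of this form make up a closed invariant set. As every letter occurs in $v$, we have for all $t\in\Z$
\begin{equation}\label{eq:AP}
x=\sigma^s\theta^N(v)\quad\Longrightarrow\quad
\{x_i: i\in t+\ell^N\Z\}=\im\theta^N_{(s+t)\bmod\ell^N}.
\end{equation}

\subsection{Minimal sets and inner encodings}
Let $S_\theta$ be the semigroup of all the maps $\theta^n_j$, $n\ge1$. The \emph{rank} of a map is the size of its image. The least rank in $S_\theta$ is the \emph{na\"{\i}ve column number} $c$, and the images of the elements of rank $c$ are the \emph{minimal sets}. If $f\in S_\theta$ has rank $c$ and $g\in S_\theta$, then $fg$ and $gf$ have rank $c$, and $\im fg=\im f$.

A substitution $\eta$ of length $\ell$ is an \emph{inner encoding} of $\theta$ if there is a map $\beta$ from $\Aa$ onto the alphabet of $\eta$ with $\beta\theta_m=\eta_m\beta$ for all $m$. If $\theta$ is primitive, then so is $\eta$, and $\beta\colon X_\theta\to X_\eta$ is a factor map.

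Let $\theta$ be primitive. Column maps send minimal sets to minimal sets, so these sets cover $\Aa$. The \emph{coincidence partition} is the finest partition of $\Aa$ in which each minimal set lies within one class; let $\beta$ be the quotient map. The column maps respect this partition, so they define an inner encoding $(\eta,\beta)$, the one \emph{associated to $\theta$}. By construction, a map on $\Aa$ factors through $\beta$ if and only if it is constant on every minimal set.

\subsection{Collared and shifted substitutions}
Let $\theta$ be primitive and $l,r\ge0$. The letters of the \emph{collared} substitution $\theta^{(-l,r)}$ are the allowed words of length $l+r+1$. It is defined by requiring that the block map $x\mapsto(x_{[i-l,i+r]})_{i\in\Z}$ intertwine $\theta$ with $\theta^{(-l,r)}$. Likewise, for $0\le k<\ell$, the \emph{shifted} substitution $\theta^{(+k)}$ on allowed two-letter words is defined by requiring that $x\mapsto(x_ix_{i+1})_{i\in\Z}$ intertwine $\sigma^k\theta$ with $\theta^{(+k)}$. Both are primitive of length $\ell$, because every sufficiently long allowed word contains all allowed words of a given length. The block maps are conjugacies from $X_\theta$ onto their shifts.

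\subsection{The maximal equicontinuous factor}
Put $\Z_\ell=\varprojlim\Z/\ell^n\Z$ and $\Od=\varprojlim\Z/h\ell^n\Z$, each with the rotation by $1$. As in \cite{BKY}, when we speak of the pure base we assume that $\theta$ has been replaced by a power with a fixed point. This changes neither the shift nor the odometer.

\begin{thm}[Dekking \cite{Dekking}]\label{thm:dekking}
Let $\theta$ be primitive and aperiodic, of length $\ell$.
\begin{enumerate}
\item The maximal equicontinuous factor of $X_\theta$ is $\Od$ for some $h$ coprime to $\ell$, the \emph{height} of $\theta$. The height is \emph{trivial} if $h=1$.
\item The \emph{pure base} $\tilde\theta$ is a primitive substitution of length $\ell$ on a subset of $\Aa^h$. If $E$ spells out each of its letters as a word over $\Aa$, then $X_\theta$ is the disjoint union of the sets $\sigma^iE(X_{\tilde\theta})$, $0\le i<h$. When $h=1$ we have $\tilde\theta=\theta$.
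\item There is a factor map $\pi_\theta\colon X_\theta\to\Z_\ell$ with $\pi_\theta^{-1}(\ell^n\Z_\ell)=\theta^n(X_\theta)$ for all $n$.
\end{enumerate}
\end{thm}

Call a sequence \emph{$(h,\ell)$-Toeplitz} if for each $t\in\Z$ it is constant on $t+h\ell^N\Z$ for some $N$. When $h=1$ we say \emph{$\ell$-Toeplitz}. The next lemma is standard; see \cite{Downarowicz}.

\begin{lem}\label{lem:toeplitz}
Let $\theta$ be as in Theorem~\ref{thm:dekking} and let $Y$ be a shift factor of $X_\theta$.
\begin{enumerate}
\item If $Y$ is almost automorphic, then it contains an $(h,\ell)$-Toeplitz sequence.
\item If $Y$ contains such a sequence, then every factor map $Y\to\Od$ is almost injective.
\end{enumerate}
\end{lem}

\begin{proof}
A sequence $y$ is $(h,\ell)$-Toeplitz exactly when $\sigma^{n_i}y\to y$ for all integers $n_i$ tending to $0$ in $\Od$.

(1) Let $\rho$ be a factor map onto a rotation, with $y$ alone in its fibre. The rotation is a factor of $\Od$, so $n_i\to0$ implies $\rho(\sigma^{n_i}y)\to\rho(y)$. Hence $y$ is the only limit point of $(\sigma^{n_i}y)$.

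(2) Let $y$ be such a sequence and $\rho\colon Y\to\Od$ a factor map, and suppose that $\rho(y')=\rho(y)$. By minimality $y'=\lim\sigma^{n_i}y$ for some $n_i$. Applying $\rho$ gives $n_i\to0$, so $y'=y$.
\end{proof}

\section{Minimal sets and almost automorphic factors}\label{sec:aa}

\subsection{Toeplitz codings}
Call $z\in\Z_\ell$ \emph{generic} if every finite string of digits occurs in its expansion. Almost every $z$ is generic. Adding an integer to a generic $z$ changes finitely many digits, so the result is again generic. By \eqref{eq:digits}, for generic $z$ the map $\theta^N_{z\bmod\ell^N}$ has least rank for all large $N$.

\begin{prop}\label{prop:key}
Let $\zeta$ be a primitive substitution of length $\ell$ on $\Bb$, and let $\varphi$ be a map from $\Bb$ to another alphabet. Then $\varphi(X_\zeta)$ contains an $\ell$-Toeplitz sequence if and only if $\varphi$ is constant on every minimal set of $\zeta$.
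\end{prop}

\begin{proof}
Let $\varphi(w)$ be $\ell$-Toeplitz, with $w\in X_\zeta$, and let $M=\im\zeta^k_j$ be a minimal set. Choose $N>k$ so that $\varphi(w)$ is constant on $t+\ell^N\Z$ for each $0\le t<\ell^k$. Write $w=\sigma^s\zeta^N(v)$, and take the $t$ in this range with $s+t\equiv j\pmod{\ell^k}$. By \eqref{eq:AP} and \eqref{eq:digits}, the letters of $w$ on $t+\ell^N\Z$ form the image of $\zeta^k_j\,g$ for some $g\in S_\zeta$. This image is $M$, so $\varphi$ is constant on $M$.

Conversely, let $z$ be generic. The compact sets $\sigma^{z\bmod\ell^N}\zeta^N(X_\zeta)$ decrease with $N$, so they have a common point $w$. For each $t$, the element $z+t$ is generic, so by \eqref{eq:AP} the letters of $w$ on $t+\ell^N\Z$ form a minimal set once $N$ is large. If $\varphi$ is constant on minimal sets, then $\varphi(w)$ is therefore $\ell$-Toeplitz.
\end{proof}

\subsection{The characterisation}
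Theorem~\ref{thm:aa} is the case $l=r=1$ of the following.

\begin{thm}\label{thm:main}
Let $\theta$ be primitive and aperiodic, of length $\ell$ and height $h$, with pure base $\tilde\theta$. Fix $l\ge0$ and $r\ge1$. The following are equivalent.
\begin{enumerate}
\item $X_\theta$ has an aperiodic almost automorphic shift factor.
\item The inner encoding associated to $\tilde\theta^{(-l,r)}$ is aperiodic.
\item $X_\theta$ has a shift factor which is an almost injective extension of $\Od$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\zeta=\tilde\theta^{(-l,r)}$ and let $(\eta,\beta)$ be its associated inner encoding. Identify $X_\zeta$ with $X_{\tilde\theta}$ by the block map. Then $E\colon X_\zeta\to X_\theta$ is injective, $E\sigma=\sigma^hE$, and $X_\theta$ is the disjoint union of the sets $\sigma^iE(X_\zeta)$, $0\le i<h$.

(1)$\Rightarrow$(2). Let $F\colon X_\theta\to Y$ be such a factor. It is a sliding block code, so after composing it with a power of $\sigma$ we may assume that $F(x)_0$ depends only on $x_{[0,R]}$, for some $R$. Choose $n$ with $q:=h\ell^n\ge R$. For $w\in X_\zeta$, the collared letter $w_0$ records the letters of $\tilde\theta$ at positions $0$ and $1$. It thus determines $E\zeta^n(w)$ on $[0,2q)$, and hence $FE\zeta^n(w)$ on $[0,q)$. Call this last word $\varphi(w_0)$. Since $FE\zeta^n\sigma=\sigma^qFE\zeta^n$, we have
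\begin{equation}\label{eq:blocks}
FE\zeta^n(w)=\cdots\varphi(w_{-1})\,.\,\varphi(w_0)\,\varphi(w_1)\cdots .
\end{equation}
Every point of $X_\theta$ is a shift of some $E\zeta^n(w)$. So by Lemma~\ref{lem:toeplitz}(1) we can choose $w$ for which \eqref{eq:blocks} is $(h,\ell)$-Toeplitz. If the words $\varphi(w_t)$ are regarded as letters, the sequence $(\varphi(w_t))_{t\in\Z}$ is then $\ell$-Toeplitz. By Proposition~\ref{prop:key}, $\varphi$ is constant on minimal sets, so it factors through $\beta$. The sequence \eqref{eq:blocks} lies in $Y$ and is not periodic. Hence $\beta(w)\in X_\eta$ is not periodic either.

(2)$\Rightarrow$(3). For a letter $b$ of $\eta$ let $D(b)$ be the word $(b,0)(b,1)\cdots(b,h-1)$. The rule
\[
\sigma^iE(w)\longmapsto\sigma^iD\beta(w)\qquad(w\in X_\zeta,\ 0\le i<h)
\]
is a factor map from $X_\theta$ onto a shift $Y$. Since $\eta$ is aperiodic, $\sigma^iD(u)\mapsto h\pi_\eta(u)+i$ is a factor map from $Y$ onto $\Od$. By Proposition~\ref{prop:key}, $\beta(X_\zeta)$ contains an $\ell$-Toeplitz sequence $u$. Then $D(u)\in Y$ is $(h,\ell)$-Toeplitz, and Lemma~\ref{lem:toeplitz}(2) applies.

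(3)$\Rightarrow$(1) holds because $\Od$ is infinite.
\end{proof}

\begin{example}
The bijective substitution $a\mapsto abcca$, $b\mapsto babab$, $c\mapsto ccabc$ has trivial height. It is treated in \cite[Section 3]{BKY}, where both $\theta^{(0,1)}$ and $\theta^{(-1,1)}$ have to be examined. The first two columns of $\theta^{(0,1)}$ give the minimal sets $\{ab,ba,cc\}$ and $\{bc,ab,ca\}$. These overlap and cover the five allowed two-letter words, so the associated inner encoding has one letter. By Theorem~\ref{thm:main}, this alone rules out an aperiodic almost automorphic shift factor.
\end{example}

\section{Bijective factors}\label{sec:bij}

Write $\Pp_f$ for the partition of the domain of a map $f$ into its level sets. We use the following remark repeatedly.
\begin{equation}\label{eq:count}
\text{If $f$ takes at most $c$ values and $g\circ f$ takes $c$ values, then $\Pp_f=\Pp_{g\circ f}$.}
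\end{equation}

\subsection{Bijective inner encodings}

\begin{lem}\label{lem:ideal}
Let $\theta$ have na\"{\i}ve column number $c$. Then $S_\theta$ has a unique minimal left ideal if and only if $\Pp_f$ is the same for all $f\in S_\theta$ of rank $c$.
\end{lem}

\begin{proof}
Let $f$ have rank $c$. By \eqref{eq:count}, every element of $S_\theta f$ has partition $\Pp_f$. Conversely, let $g\in S_\theta$ with $\Pp_g=\Pp_f$, and let $e$ be an idempotent power of $f$. Any letter $a$ lies in the same class of $\Pp_e=\Pp_g$ as $e(a)$, so $g=ge\in S_\theta f$. Thus $S_\theta f=\{g\in S_\theta:\Pp_g=\Pp_f\}$. Left ideals of this form are equal or disjoint, and every left ideal contains one. So they are exactly the minimal left ideals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Suppose that all $f$ of rank $c$ have the same partition $\Pp$. Then $\Pp_{f\theta_m}=\Pp_f$, which says that $\theta_m$ induces an injection of the $c$-element set $\Pp$ into itself. These injections are the columns of a bijective inner encoding.

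Conversely, let $(\eta,\beta)$ be a bijective inner encoding on $c$ letters and let $f\in S_\theta$ have rank $c$. Then $\beta f=g\beta$ for a permutation $g$. By \eqref{eq:count}, $\Pp_f=\Pp_{\beta f}=\Pp_\beta$. With Lemma~\ref{lem:ideal} this proves the equivalence. It also shows that $\beta$ is injective on every minimal set.

Now assume the additional hypotheses. The letter $\beta(x_0)$ takes all $c$ values on each set $\theta^n(X_\theta)$, and so, by compactness, on their intersection $\pi_\theta^{-1}(0)$. If $X_\eta$ were finite, it would be an equicontinuous factor, and $\beta$ would be constant on $\pi_\theta^{-1}(0)$ because the height is trivial. As $c>1$, it follows that $\eta$ is aperiodic.

The continuous function $\pi_\theta-\pi_\eta\beta$ is $\sigma$-invariant, hence constant. So if $\beta(x)=\beta(x')$, then $x$ and $x'$ lie in one fibre $\pi_\theta^{-1}(z)$. If $z$ is generic, then by \eqref{eq:AP} the letters $x_t$ and $x'_t$ lie in a common minimal set for each $t$, and so $x=x'$. Thus $\beta$ is one-to-one over almost every $z$.
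\end{proof}

\subsection{Arbitrary factor maps}
From now on $\theta$ is as in Theorem~\ref{thm:bij} and $X=X_\theta$. For $0\le k<\ell$ put $k_n=k(1+\ell+\dots+\ell^{n-1})<\ell^n$ and $I_n=[k_n,k_n+\ell^n)$. Since $(\sigma^k\theta)^n=\sigma^{k_n}\theta^n$, the elements of $S_{\theta^{(+k)}}$ are the maps
\begin{equation}\label{eq:shifted}
x_0x_1\longmapsto\theta^n(x)_{[j,j+1]}\qquad(n\ge1,\ j\in I_n),
\end{equation}
where $x$ ranges over $X$.

\begin{lem}\label{lem:window}
For every $R\ge0$ there are $p\ge1$ and a residue class $J$ modulo $\ell^p$ such that, for $n\ge p$ and $j\in J$, the word $\theta^n(x)_{[j-R,j+R]}$ takes at most $c$ values as $x$ ranges over $X$. Moreover, each $\theta^{(+k)}$ has na\"{\i}ve column number $c$.
\end{lem}

\begin{proof}
Let $\theta^s_i$ have rank $c$ and let $\ell^m>2R$. Put $p=s+m$ and $J=i\ell^m+R+\ell^p\Z$. As $\theta^n(X)\subset\theta^p(X)$, the word in question is a prefix of $\theta^m(b)$ for some $b\in\im\theta^s_i$. This proves the first statement. Taking $R=1$ and $j\in I_p\cap J$ gives a map \eqref{eq:shifted} of rank at most $c$. None has smaller rank, since by \eqref{eq:AP} the letter $\theta^n(x)_j$ alone takes at least $c$ values.
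\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
Clearly (3) implies (2). The substitution $(\theta^n)^{(+k)}$ is primitive and its shift is conjugate to $X$, so it is aperiodic and of trivial height. By Lemma~\ref{lem:window}, applied to $\theta^n$, its na\"{\i}ve column number is $c$. Hence (2) implies (1) by Theorem~\ref{thm:inner}.

Assume (1), with factor map $F\colon X\to Y=X_\eta$. Since $X$ has no isolated point, $Y$ is infinite. In \cite{BKY} the length of $\eta$ is taken to be $\ell$; we allow any power $\ell^d$.\footnote{This covers all lengths. If two primitive constant length substitution shifts have a common aperiodic shift factor, then their lengths are multiplicatively dependent \cite[Theorem 25]{Durand}, and we may replace $\eta$ by a power. That theorem is not used elsewhere.} By minimality, $z=\pi_\theta-\pi_\eta F$ is a constant in $\Z_\ell$; up to sign, it is the $\kappa$-value of \cite{CQY}. Put $z_n=z\bmod\ell^n$. Let $\Qq(n,j)$ be the partition of $X$ into the level sets of
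\[
x\longmapsto F(\theta^n x)_j,
\]
and call $j\in\Z$ a \emph{jump of level $n$} if $\Qq(n,j-1)\ne\Qq(n,j)$.

\smallskip
\emph{Step 1: the jumps.} Let $d\mid n$. By Theorem~\ref{thm:dekking}(3), $\sigma^{z_n}F\theta^n(X)=\eta^{n/d}(Y)$. Inside a block $\eta^{n/d}(y_m)$, each letter takes $c$ values and determines all the others. The last letter of a block does not determine the first letter of the next, for otherwise $y_m$ would determine $y_{m+1}$ and $Y$ would be finite. Hence $\Qq(n,j)$ has $c$ members, and the jumps of level $n$ are exactly the integers congruent to $z$ modulo $\ell^n$.

For every $n$ we have $\theta^{n+1}(X)\subset\theta^n(X)$. It follows that all the partitions $\Qq(n,j)$ have $c$ members, and that a jump of level $n+1$ is a jump of level $n$.

\smallskip
\emph{Step 2: $(1-\ell)z$ is an integer.} Let $F(x)_0$ depend only on $x_{[-R,R]}$. Take $p$ and $J$ from Lemma~\ref{lem:window}, and let $n\ge p$ with $d\mid n$. For $j\in J$, the word $\theta^n(x)_{[j-R,j+R]}$ determines both $F(\theta^nx)_j$ and $F(\theta^{n+1}x)_{\ell j}$. So \eqref{eq:count} gives
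\[
\Qq(n,j)=\Qq(n+1,\ell j)\qquad(j\in J).
\]
Let $j<j'$ be the consecutive elements of $J$ with $j<z_n\le j'$. The interval $(j,j']$ contains exactly one jump of level $n$, so $\Qq(n,j)\ne\Qq(n,j')$. Therefore $(\ell j,\ell j']$ contains a jump $t$ of level $n+1$. By Step 1, $t\equiv z\pmod{\ell^n}$, and hence
\[
(1-\ell)z\equiv t-\ell z_n\pmod{\ell^n},\qquad |t-\ell z_n|<\ell^{p+1}.
\]
The bounded integer $t-\ell z_n$ takes the same value for infinitely many $n$, and this value equals $(1-\ell)z$.

\smallskip
\emph{Step 3: the semigroup.} Replacing $F$ by $\sigma^mF$ adds $m(\ell-1)$ to $(1-\ell)z$. We may thus assume that $(1-\ell)z=k$ with $0\le k\le\ell-2$. Then $z_n=k_n$. By Step 1, when $d\mid n$ the partition $\Qq(n,j)$ is the same for all $j\in I_n$; call it $\Qq_n$.

Let $f\in S_{\theta^{(+k)}}$ have rank $c$, say $f(x_0x_1)=\theta^s(x)_{[i,i+1]}$ with $i\in I_s$. Let $n=s+m$ be a large multiple of $d$ and put $j=(i+1)\ell^m-1$. Then $j\in I_n$, because $k_n=k_s\ell^m+k_m$ and $0\le k_m<\ell^m$. The value $f(x_0x_1)$ determines $\theta^n(x)$ on $[i\ell^m,(i+2)\ell^m)$, so for large $m$ it determines $F(\theta^nx)_j$. By \eqref{eq:count}, the level sets of $x\mapsto f(x_0x_1)$ are the members of $\Qq_n$. This holds for all large multiples $n$ of $d$, so any two elements of rank $c$ have the same partition. Lemmas~\ref{lem:ideal} and~\ref{lem:window} now give (3).
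\end{proof}

\begin{example}
The substitution
\[
a\mapsto abf,\quad b\mapsto aef,\quad c\mapsto abf,\quad d\mapsto dec,\quad e\mapsto dbc,\quad f\mapsto dec
\]
has trivial height and na\"{\i}ve column number $2$. In \cite[Section 4]{BKY}, condition (2) of Theorem~\ref{thm:bij} is ruled out by a computer search over $n\le3$ and $k<3^n$. By condition (3) we need only consider $\theta^{(+k)}$ for $k\in\{0,1\}$. For $j\in\{1,2\}$, the map $\theta^{(+k)}_0\theta^{(+k)}_{j-k}$ sends $x_0x_1$ to the word $\theta_k\theta_j(x_0)\,\theta_{k+1}\theta_j(x_0)$. It has rank $2$, and it identifies two words exactly when $\theta_j$ identifies their first letters. Now $\theta_1$ identifies $a$ with $e$ and $\theta_2$ does not. By Lemma~\ref{lem:ideal}, condition (3) fails for both values of $k$.
\end{example}

\end{document}
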